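\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{\textbf{Non-degenerate SFWM photon-pair source for vacuum-UV illumination}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We show theoretically that a bulk CaF$_2$ crystal pumped at 266~nm is a phase-matched source of photon pairs, with one photon in the vacuum ultraviolet (152--200~nm) and its twin in the range of silicon detectors (1064--399~nm). The two-color ultraviolet sources built so far reach 347~nm in a crystal and about 230~nm in a fiber. The pairs arise from non-collinear spontaneous four-wave mixing. We prove that phase matching holds over the whole band and derive a closed-form lower bound on the pair rate that includes self-focusing of the pump. With the published infrared nonlinear index of CaF$_2$, the bound is $4\times10^{5}$ pairs per second and milliwatt for microjoule picosecond pulses. These results are predictions, and no experiment is reported.

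\section{Introduction}

Correlated photons of different colors allow a sample to be probed at one wavelength while the image or spectrum is recorded at another. Imaging with undetected light \cite{Lemos} and two-color ghost imaging \cite{Aspden} both rely on this, and infrared samples can now be studied with silicon cameras \cite{Kalashnikov,Kviatkovsky}. The same approach is attractive in the vacuum ultraviolet (VUV), below 200~nm, where proteins have absorption bands that reveal their structure \cite{Miles} and where low doses are desirable. It requires a source that pairs a VUV photon with a visible or near-infrared one.

Existing two-color sources stop well short of this range. Goswami \textit{et al.} \cite{Goswami} pumped a BBO crystal at 266~nm and obtained idler photons down to 347~nm by spontaneous parametric down-conversion (SPDC). With the idler near 400~nm, they inferred a pair rate of $6.48\times10^{6}~\mathrm{s^{-1}\,mW^{-1}}$. They identified the pump wavelength as the obstacle to shorter idler wavelengths. Lopez-Huidobro \textit{et al.} \cite{Lopez} used spontaneous four-wave mixing (SFWM), in which two pump photons supply the energy of one pair. Their xenon-filled fiber, pumped at 400~nm, reached about 230~nm in a single spatial mode. If the twin must lie below 1064~nm to be seen by silicon, energy conservation limits these two sources to 355~nm and 246~nm, respectively. Shorter wavelengths have been approached by quite different means: down-conversion of synchrotron X-rays \cite{Schori}, high-harmonic generation driven by quantum light \cite{Lyu}, and proposals based on metastable atoms \cite{Wang} or on gases driven at about $10^{14}~\mathrm{W/cm^2}$ \cite{Sloan}.

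In this work, we keep the 266~nm pump wavelength and the single bulk crystal of Ref.~\cite{Goswami}, and use SFWM as in Ref.~\cite{Lopez}. Four-photon scattering into cones in bulk media has long been known \cite{Chiao,Weinberg,Klyshko}, and conical pair emission also appears in Ref.~\cite{Sloan}. Our contribution is to show that in CaF$_2$ this process links the whole band 152--200~nm to the range of silicon detectors, and to bound its absolute rate from below. To our knowledge, such a source has not been analyzed before.

\section{SFWM source characterization}

The source is a CaF$_2$ crystal of length $L$. A pump of wavelength $\lambda_p=266$~nm travels along the $[001]$ direction ($z$-axis), has polarization $\mathbf e_p$ along $[100]$, and is focused at the crystal center. As in Ref.~\cite{Goswami}, the ultraviolet photon is called the idler. We write
\begin{equation}
\omega_s=(1-x)\,\omega_p,\qquad \omega_i=(1+x)\,\omega_p,\qquad \tfrac13\le x\le\tfrac34 .
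\end{equation}
We model the crystal as lossless and the pump as classical, undepleted, paraxial and narrowband, and we work in the low-gain regime. We first determine the emitted wavelengths and directions, and then the pair rate. All numbers are direct evaluations of the formulas given.

\subsection{Emission spectra}

The refractive index of CaF$_2$ between 138 and 2326~nm is \cite{Daimon}
\begin{equation}\label{Eq:Sellmeier}
n^2=1+\sum_{j=1}^{4}\frac{B_j\lambda^2}{\lambda^2-C_j},
\end{equation}
with
\begin{align*}
B_j&=0.4437500,\ 0.4449301,\ 0.1501340,\ 8.853199,\\
C_j&=0.00178028,\ 0.00788536,\ 0.01241195,\ 2752.282~\mu\mathrm{m}^2 .
\end{align*}
This gives $n_p=1.46212$ at the pump wavelength. In units of $\omega_p/c$, the signal and idler wave vectors have lengths $a=(1-x)n_s$ and $b=(1+x)n_i$. The phase-matching condition $\mathbf k_s+\mathbf k_i=2\mathbf k_p$ has a non-collinear solution exactly when $a$, $b$ and $2n_p$ form a triangle:
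\begin{equation}\label{Eq:triangle}
|b-a|<2n_p,\qquad \delta\equiv a+b-2n_p>0 .
\end{equation}

We now verify both conditions for every $x$ in the band. Each term of Eq.~\ref{Eq:Sellmeier} decreases with $\lambda$, so $a$ decreases and $b$ increases with $x$. Therefore $0<b-a<b(3/4)<2.76<2n_p$, which is the first condition. For the second, $d\delta/dx=n_{g,i}-n_{g,s}$, where the group index is
\begin{equation}
n_g=n+\frac1n\sum_{j=1}^4\frac{B_jC_j\lambda^2}{(\lambda^2-C_j)^2}.
\end{equation}
On the signal band, the first three terms of the sum are largest at 399~nm, where they total less than $0.0433$. The fourth is largest at 1064~nm, where it is less than $0.0037$. With the indices of Table~\ref{tab:spectra},
\begin{equation}
n_{g,s}<1.442+\frac{0.047}{1.428}<1.476,\qquad n_{g,i}>n_i>1.495 .
\end{equation}
Thus $\delta$ increases with $x$. Since $\delta(1/3)=0.0315>0$, every idler wavelength from 199.5~nm down to 152~nm is phase matched.

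The two photons leave on opposite sides of the pump, at internal angles given by
\begin{equation}\label{Eq:angles}
1-\cos\theta_s=\frac{\delta\,(2n_p+b-a)}{4n_pa},\qquad \sin\theta_i=\frac ab\,\sin\theta_s .
\end{equation}
The monotonicity of $a$, $b$ and $\delta$ shows that $\theta_s$ increases with $x$, which we use below.

\begin{table}[htbp]
\centering\small
\begin{tabular}{cccccccc}
\hline
$x$ & $\lambda_s$ (nm) & $\lambda_i$ (nm) & $n_s$ & $n_i$ & $\delta$ & $\theta_s$ ($^\circ$) & $\theta_i$ ($^\circ$)\\
\hline
1/3 & 399 & 199.5 & 1.44194 & 1.49581 & 0.0315 & 12.08 (17.6) & 5.8 (8.7)\\
1/2 & 532 & 177.3 & 1.43539 & 1.52057 & 0.0743 & 22.99 (34.1) & 7.1 (10.8)\\
3/5 & 665 & 166.3 & 1.43234 & 1.53924 & 0.1115 & 32.88 (51.0) & 7.3 (11.2)\\
2/3 & 798 & 159.6 & 1.43058 & 1.55379 & 0.1423 & 42.01 (73.2) & 7.1 (11.0)\\
3/4 & 1064 & 152.0 & 1.42851 & 1.57499 & 0.1891 & 58.81 (--) & 6.4 (10.1)\\
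\hline
\end{tabular}
\caption{Phase-matched pairs in CaF$_2$ pumped at 266~nm. The angles in parentheses apply after refraction at a flat exit face. The signal in the last row is totally reflected at such a face.}
\label{tab:spectra}
\end{table}

All these wavelengths are emitted at once, without rotating the crystal. The VUV light forms a narrow ring about $10^\circ$ from the pump, so an aperture can remove the direct pump beam. The signal wavelength is selected by its angle. A flat exit face transmits signals up to about 800~nm, which corresponds to idlers down to 160~nm. Longer signal wavelengths can leave through a conical bevel whose normal is $50^\circ$ from the axis, which they meet within $9^\circ$ of normal incidence.

A collinear geometry like that of Ref.~\cite{Goswami} is also possible at the edge of the VUV, by using birefringence as is done in fibers \cite{Smith}. In MgF$_2$, take an extraordinary pump and ordinary signal and idler waves. As the pump turns from parallel to perpendicular to the optical axis, $2n_p$ rises continuously from $2.7979$ to $2.8233$ \cite{Dodge}. At $x=0.35$, a slight extrapolation of the same dispersion formula gives
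\[
a+b=0.65\times1.38336+1.35\times1.42495=2.8229 .
\]
This lies between the two limits, so some crystal angle gives collinear pairs at 197~nm and 409~nm. The rest of this paper concerns CaF$_2$.

\subsection{Photon-pair generation}

We first express the number of pairs in terms of the pump intensity alone. Let the pump field be $\mathbf e_p\mathcal E(\mathbf r,t)+\mathrm{c.c.}$, with intensity $I=2n_p\epsilon_0c|\mathcal E|^2$. For a cubic crystal with $\mathbf e_p$ along $[100]$, the interaction Hamiltonian is
\begin{align}
\hat H&=-3\epsilon_0\chi\int_{\rm crystal}d^3r\;\mathcal E^2\,\hat{\mathbf E}_i^{(-)}\cdot T\,\hat{\mathbf E}_s^{(-)}+\mathrm{H.c.},\\
T&=\beta\,\mathbf 1+(1-\beta)\,\mathbf e_p\mathbf e_p^{\mathsf T}.
\end{align}
Here $\chi$ and $\beta\chi$ are the third-order susceptibilities for pairs polarized parallel and perpendicular to the pump. We assume $0\le\beta\le1$; an isotropic non-resonant medium has $\beta=1/3$ \cite{Boyd}. We express $\chi$ as a nonlinear index, $n_F=3\chi/(4n_p^2\epsilon_0c)$, and take it constant over the band. If it varies, the lower bounds below hold with its smallest magnitude.

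A plane-wave mode with group velocity $v$ has field amplitude $[\hbar\omega v/(2\epsilon_0nc(2\pi)^3)]^{1/2}$. Since $d^3k=k^2\,d\omega\,d^2\hat k/v$, the group velocities cancel, and to lowest order the mean number of pairs is
\begin{equation}\label{Eq:N1}
N=\frac{9\chi^2}{4c^2(2\pi)^6}\int d\omega_s\,d\omega_i\,\frac{\omega_s\omega_ik_s^2k_i^2}{n_sn_i}\int d^2\hat k_s\,d^2\hat k_i\;G\,|F(\mathbf k_s+\mathbf k_i,\omega_s+\omega_i)|^2 .
\end{equation}
The pump enters through
\begin{equation}
F(\mathbf K,\Omega)=\int dt\int_{\rm crystal}d^3r\;\mathcal E^2\,e^{i\Omega t-i\mathbf K\cdot\mathbf r}.
\end{equation}
The sum over polarizations is $G=\mathrm{Tr}(\Pi_sT\Pi_iT)$, where $\Pi=\mathbf 1-\hat{\mathbf k}\hat{\mathbf k}^{\mathsf T}$.

The emission angles are large, so we do the angular integrals without a paraxial expansion. Let $\varphi$ be the azimuth of $\mathbf k_s$ around $\mathbf K$. Then
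\begin{equation}
\int d^2\hat k_s\,d^2\hat k_i\;G\,\delta^{(3)}(\mathbf K-\mathbf k_s-\mathbf k_i)
=\int d^2\hat k_s\;G\,\frac{\delta^{(1)}(|\mathbf K-\mathbf k_s|-k_i)}{k_i^2}
=\frac{2\pi\bar G}{Kk_sk_i}.
\end{equation}
Here $\bar G$ is the average of $G$ over $\varphi$, and we set $\bar G=0$ if $K$, $k_s$ and $k_i$ form no triangle. Equation~\ref{Eq:N1} becomes
\begin{equation}\label{Eq:N2}
N=\frac{9\chi^2}{4c^4(2\pi)^5}\int d\omega_s\int d\Omega\,d^3K\;\frac{\omega_s^2(\Omega-\omega_s)^2\,\bar G}{K}\,|F(\mathbf K,\Omega)|^2 .
\end{equation}

For a paraxial narrowband pump, $|F|^2$ is concentrated at $(2\mathbf k_p,2\omega_p)$, and we evaluate its prefactor there. By Eq.~\ref{Eq:triangle}, this point lies inside the region where the prefactor is smooth. The distance to the collinear boundary is $\delta\,\omega_p/c\ge0.74~\mu\mathrm{m}^{-1}$, which exceeds $10^3/L$ for $L\ge2$~mm, and the other boundary is farther away. Parseval's theorem gives $\int|F|^2\,d\Omega\,d^3K=(2\pi)^4\int|\mathcal E|^4\,dt\,d^3r$. Using $9\chi^2|\mathcal E|^4=4n_p^2n_F^2I^2$, we obtain
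\begin{equation}\label{Eq:sumrule}
N=\frac{4\pi^3c\,n_pn_F^2}{\lambda_p^4}\,J\int dt\int_{\rm crystal}d^3r\;I^2,\qquad
J=\int(1-x^2)^2\,\bar G(x)\,dx .
\end{equation}
This is the four-wave counterpart of Kleinman's result that the total SPDC rate is independent of focusing \cite{Kleinman}. The pump phase has dropped out, as has the group-velocity mismatch. The large angles therefore spread the pairs over many modes, but they affect the total only through $\bar G$.

Next we bound $J$. Expanding $T$ gives
\begin{equation}\label{Eq:G}
G=\beta^2\,\mathrm{Tr}(\Pi_s\Pi_i)+2\beta(1-\beta)\,\mathbf e_p\!\cdot\Pi_s\Pi_i\mathbf e_p+(1-\beta)^2(\mathbf e_p\!\cdot\Pi_s\mathbf e_p)(\mathbf e_p\!\cdot\Pi_i\mathbf e_p).
\end{equation}
Put $S_{s,i}=\sin\theta_{s,i}$ and $\Theta=\theta_s+\theta_i$. Then $\hat{\mathbf k}_s\cdot\mathbf e_p=S_s\cos\varphi$ and $\hat{\mathbf k}_i\cdot\mathbf e_p=-S_i\cos\varphi$. The three geometric factors in Eq.~\ref{Eq:G} average to
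\[
1+\cos^2\Theta,\qquad 1-\tfrac12(S_s^2+S_i^2+S_sS_i\cos\Theta),\qquad 1-\tfrac12(S_s^2+S_i^2)+\tfrac38S_s^2S_i^2 .
\]
Each is at least $1-\frac12(S_s^2+S_sS_i+S_i^2)$, and their weights are non-negative and sum to one. With Eq.~\ref{Eq:angles},
\begin{equation}\label{Eq:Gbound}
\bar G\ge1-\frac{S_s^2}{2}\left(1+\frac ab+\frac{a^2}{b^2}\right).
\end{equation}
Between consecutive rows of Table~\ref{tab:spectra}, $S_s$ is largest at the upper value of $x$ and $a/b$ at the lower. On the four intervals, Eq.~\ref{Eq:Gbound} therefore gives $\bar G\ge0.869$, $0.791$, $0.711$ and $0.554$. The integrals of $(1-x^2)^2$ over them exceed $0.1134$, $0.0486$, $0.0239$ and $0.0207$. Summing the products,
\begin{equation}\label{Eq:J}
J\ge0.165 .
\end{equation}
Signals between 399 and 665~nm contribute at least $0.136$ of this. Those between 399 and 532~nm, which fit in a numerical aperture of $0.57$, contribute at least $0.098$.

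It remains to bound $\int I^2d^3r$. High rates need peak powers at which the pump self-focuses and is no longer Gaussian. Each time slice of the pump, with $I=|u|^2$ and power $P$, obeys
\begin{equation}\label{Eq:NLS}
2ik_p\,\partial_zu+\nabla_\perp^2u+2k_p^2\,\frac{n_2}{n_p}\,|u|^2u=0,
\end{equation}
where $n_2>0$ is the Kerr index at the pump wavelength. We define
\begin{equation}
P_K=\frac{\lambda_p^2}{2\pi n_pn_2},\qquad p=\frac{P}{P_K},\qquad W^2(z)=\frac2P\int\rho^2I\,d^2\rho ,
\end{equation}
with $\rho$ the distance from the axis. We use two known properties of Eq.~\ref{Eq:NLS}. Its solutions do not collapse for $p<0.93$ \cite{Weinstein}. Also, $W^2$ is exactly quadratic in $z$ \cite{Vlasov}, with
\begin{equation}\label{Eq:virial}
\frac{d^2W^2}{dz^2}=\frac{4}{k_p^2P}\int\left(|\nabla_\perp u|^2-k_p^2\frac{n_2}{n_p}|u|^4\right)d^2\rho=\text{const}.
\end{equation}

Let the pump enter at $z=0$ as a Gaussian beam that, at low power, has its waist $w_0$ at $z=L/2$. Write $z_R=k_pw_0^2/2$, $\xi=L/(2z_R)$ and $\zeta=z/z_R$. At the entrance face, $\int|\nabla_\perp u|^2d^2\rho=2P/w_0^2$ and $\int|u|^4d^2\rho=P^2/[\pi w_0^2(1+\xi^2)]$. The initial value and slope of $W^2$ are those of linear propagation. Hence
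\begin{equation}\label{Eq:W}
\frac{W^2}{w_0^2}=1+(\zeta-\xi)^2-\frac{p\,\zeta^2}{1+\xi^2}.
\end{equation}

The width alone bounds $\int I^2d^2\rho$ from below, by an inequality familiar from statistics \cite{Epanechnikov}. For any radius $\rho_0$, positivity of $I$ and the Cauchy--Schwarz inequality give
\[
P\left(\rho_0^2-\frac{W^2}{2}\right)\le\int_{\rho<\rho_0}(\rho_0^2-\rho^2)\,I\,d^2\rho\le\left(\frac{\pi\rho_0^6}{3}\int I^2d^2\rho\right)^{1/2}.
\]
The choice $\rho_0^2=3W^2/2$ yields, for any beam profile,
\begin{equation}\label{Eq:moment}
\int I^2d^2\rho\ge\frac89\,\frac{P^2}{\pi W^2}.
\end{equation}
We insert Eqs.~\ref{Eq:W} and \ref{Eq:moment} into Eq.~\ref{Eq:sumrule} and use $z_R/(\pi w_0^2)=n_p/\lambda_p$. For $p<0.93$, the instantaneous pair rate then satisfies
\begin{equation}\label{Eq:main}
\boxed{\;R\ge\frac{8\pi}{9}\,\frac{c}{\lambda_p}\,J\left(\frac{n_F}{n_2}\right)^2p^2\,h(p,\xi)\;}
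\end{equation}
where, with $A=1-p/(1+\xi^2)$,
\begin{equation}
h=\int_0^{2\xi}\frac{w_0^2}{W^2}\,d\zeta=\frac{1}{\sqrt{1-p}}\left[\arctan\frac{\xi}{\sqrt{1-p}}+\arctan\frac{(2A-1)\,\xi}{\sqrt{1-p}}\right].
\end{equation}

Equation~\ref{Eq:W} shows that $h$ increases with $p$, so $h\ge2\arctan\xi$. For $p\ll1$ the beam stays Gaussian, and Eq.~\ref{Eq:main} becomes an equality once the factor $8/9$ is removed. In that limit little can be gained by beam shaping. The sharp Strichartz inequality \cite{Foschi} states, in our notation, that $\int I^2d^3r\le\pi n_pP^2/\lambda_p$ for every freely diffracting beam. A Gaussian beam with $\xi=2$ already reaches 70\% of this maximum.

For numerical values we set $n_F=n_2=1.26\times10^{-20}~\mathrm{m^2/W}$, the index measured in CaF$_2$ at 1064~nm \cite{Adair}. This is an assumption, as we know of no measurement of $n_F$ at our wavelengths. It is probably conservative, because the Kerr index of wide-gap solids grows towards the two-photon absorption edge \cite{DeSalvo}. It gives $P_K=0.611$~MW. For Gaussian pulses of peak power $p_0P_K$, we have $\int p^2dt=(p_0/\sqrt2)\int p\,dt$. With $\xi=2$, Eqs.~\ref{Eq:J} and \ref{Eq:main} then give a rate per average pump power of
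\begin{equation}\label{Eq:permW}
N_{\rm pair}\ge1.32\times10^{6}\;p_0~\mathrm{s^{-1}\,mW^{-1}} .
\end{equation}
Table~\ref{tab:rates} lists three operating points. The first uses the laser power and crystal length of Ref.~\cite{Goswami}. The last uses $1~\mu$J pulses and gives $N_{\rm pair}\ge4.0\times10^{5}~\mathrm{s^{-1}\,mW^{-1}}$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lcccc}
\hline
Pump & $L$ (mm) & $w_0$ ($\mu$m) & Peak power$/P_K$ & Pairs per second\\
\hline
Continuous wave & 2 & 5.4 & $3.3\times10^{-7}$ & $\ge1.2\times10^{2}$\\
5 ps, 80 MHz & 50 & 27 & $7.7\times10^{-4}$ & $\ge2.0\times10^{5}$\\
5 ps, 200 kHz & 50 & 27 & $0.307$ & $\ge8.1\times10^{7}$\\
\hline
\end{tabular}
\caption{Lower bounds on the rate of generated pairs with the idler between 152 and 199.5~nm, for 200~mW of average pump power and $\xi=2$. Pulse durations are full widths at half maximum.}
\label{tab:rates}
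\end{table}

The low-gain assumption holds even in the last case, where the peak intensity is $I_0\approx20~\mathrm{GW/cm^2}$. An idler leaves the pump beam within $\ell\approx w_0/\sin\theta_i<0.3$~mm. Its parametric gain and cross-phase shift are thus of order $2n_2I_0\ell\,\omega_i/c<0.1$.

The correlations of the pairs follow from $|F|^2$ in Eq.~\ref{Eq:N1}. The sum frequency is fixed to within about the pump bandwidth, which is below 1~THz, while each photon spans 470~THz. For a weak Gaussian pump, the total transverse wave vector is distributed as $\exp(-K_\perp^2w_0^2/4)$. The azimuths of the twins are therefore opposite to within $\sqrt2/(w_0k_s\sin\theta_s)$, about 10~mrad for $w_0=27~\mu$m.

Finally, we consider the coincidence-to-accidental ratio (CAR). With $\mu$ pairs per pulse in matched signal and idler windows, true coincidences scale as $\mu$ and accidentals as $\mu^2$, so multi-pair emission sets $\mathrm{CAR}\approx1/\mu$. Take the 80~MHz pump and signals between 399 and 532~nm. Since $G\le\mathrm{Tr}\,\Pi_s=2$, this window has $0.098\le J\le0.227$. The low-power form of Eq.~\ref{Eq:main} gives $\mu=0.0174\,J<4\times10^{-3}$. The source then emits more than $1.3\times10^{5}$ pairs per second with a CAR above 250, in the absence of background light.

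\section{Conclusion}

We have shown that SFWM in bulk CaF$_2$ lifts the wavelength limit of the 266~nm pumped source of Ref.~\cite{Goswami}. With the twin kept below 1064~nm, the shortest idler wavelength becomes 152~nm, compared with 355~nm for that source and 246~nm for the fiber source of Ref.~\cite{Lopez}. This range follows from the measured linear dispersion alone. The emission is spatially multimode, and its rate obeys the lower bound of Eq.~\ref{Eq:main}.

The improvement is in wavelength, and we do not claim one in brightness. Our best operating point has a bound 16 times below the rate per milliwatt inferred in Ref.~\cite{Goswami}, and it counts the full emission cones, whereas that measurement used fiber coupling. For flat-top pulses with $p=0.9$ and $\xi=3$, Eq.~\ref{Eq:main} gives $7.0\times10^{6}~\mathrm{s^{-1}\,mW^{-1}}$, but a lossless model is not reliable so close to collapse. The model also omits three-photon absorption of the pump, joint absorption of an idler and a pump photon, and defect luminescence. These effects need to be measured, particularly for microjoule pulses, and the idler path must be purged of oxygen. If the predictions are confirmed, the source would extend two-color quantum sensing to the VUV absorption bands of proteins and other biomolecules.

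\begin{thebibliography}{99}\small
\bibitem{Lemos} G. B. Lemos \textit{et al.}, Nature \textbf{512}, 409 (2014).
\bibitem{Aspden} R. S. Aspden \textit{et al.}, Optica \textbf{2}, 1049 (2015).
\bibitem{Kalashnikov} D. A. Kalashnikov \textit{et al.}, Nat. Photonics \textbf{10}, 98 (2016).
\bibitem{Kviatkovsky} I. Kviatkovsky \textit{et al.}, Sci. Adv. \textbf{6}, eabd0264 (2020).
\bibitem{Miles} A. J. Miles and B. A. Wallace, Chem. Soc. Rev. \textbf{35}, 39 (2006).
\bibitem{Goswami} P. Goswami, M. Gilaberte Basset, J. Fuenzalida, M. Gr\"afe, and V. F. Gili, ``Non-degenerate SPDC photon-pair source for UV-A illumination,'' arXiv:2505.13721 (2025).
\bibitem{Lopez} S. Lopez-Huidobro \textit{et al.}, ``Tunable fiber source of entangled UV-C and infrared photons,'' arXiv:2302.07798; see also Opt. Lett. \textbf{48}, 3423 (2023).
\bibitem{Schori} A. Schori \textit{et al.}, Phys. Rev. Lett. \textbf{119}, 253902 (2017).
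\bibitem{Lyu} Z. Lyu \textit{et al.}, ``Attosecond quantum spectroscopy with entangled photon pairs,'' arXiv:2604.06707 (2026).
\bibitem{Wang} Y. Wang, S. Pandey, C. H. Greene, and N. Shivaram, Phys. Rev. Research \textbf{4}, L032038 (2022).
\bibitem{Sloan} J. Sloan \textit{et al.}, ``Entangling extreme ultraviolet photons through strong field pair generation,'' arXiv:2309.16466 (2023).
\bibitem{Chiao} R. Y. Chiao, P. L. Kelley, and E. Garmire, Phys. Rev. Lett. \textbf{17}, 1158 (1966).
\bibitem{Weinberg} D. L. Weinberg, Appl. Phys. Lett. \textbf{14}, 32 (1969).
\bibitem{Klyshko} D. N. Klyshko, \textit{Photons and Nonlinear Optics} (Gordon and Breach, 1988).
\bibitem{Daimon} M. Daimon and A. Masumura, Appl. Opt. \textbf{41}, 5275 (2002).
\bibitem{Smith} B. J. Smith \textit{et al.}, Opt. Express \textbf{17}, 23589 (2009).
\bibitem{Dodge} M. J. Dodge, Appl. Opt. \textbf{23}, 1980 (1984).
\bibitem{Boyd} R. W. Boyd, \textit{Nonlinear Optics}, 4th ed. (Academic Press, 2020).
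\bibitem{Kleinman} D. A. Kleinman, Phys. Rev. \textbf{174}, 1027 (1968).
\bibitem{Weinstein} M. I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983).
\bibitem{Vlasov} S. N. Vlasov, V. A. Petrishchev, and V. I. Talanov, Radiophys. Quantum Electron. \textbf{14}, 1062 (1971).
\bibitem{Epanechnikov} V. A. Epanechnikov, Theory Probab. Appl. \textbf{14}, 153 (1969).
\bibitem{Foschi} D. Foschi, J. Eur. Math. Soc. \textbf{9}, 739 (2007).
\bibitem{Adair} R. Adair, L. L. Chase, and S. A. Payne, Phys. Rev. B \textbf{39}, 3337 (1989).
\bibitem{DeSalvo} R. DeSalvo, A. A. Said, D. J. Hagan, E. W. Van Stryland, and M. Sheik-Bahae, IEEE J. Quantum Electron. \textbf{32}, 1324 (1996).
\end{thebibliography}

\end{document}
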